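\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\mC}{\mathcal{C}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Sweep-outs and minimal open books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 57K30}
\keywords{Heegaard splitting, open book decomposition, thin position}

\begin{abstract}
We give a short proof of Jesse Johnson's theorem that an open book whose monodromy has displacement greater than $8-4\chi$, where $\chi$ is the Euler characteristic of a page, is the only open book for its 3-manifold with Euler characteristic at least $\chi$. One sweep-out in thin position identifies the induced Heegaard surface, and the binding is then recovered from disks in the two handlebodies.
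\end{abstract}

\maketitle

Let $M$ be a closed, connected, orientable 3-manifold. An \textit{open book decomposition} $(L,\pi)$ of $M$ consists of a link $L$, the \textit{binding}, and a fibration $\pi : M \setminus L \to S^1 = \R/\Z$ that is the angular coordinate on a tubular neighborhood $L \times D^2$. The \textit{pages} $F_t = \pi^{-1}(t) \cup L$ are copies of a compact surface $F$, and the return map $\phi : F \to F$, taken to be the identity near $\partial F$, is the \textit{monodromy}. We call $\chi = \chi(F)$ the Euler characteristic of the open book. Two open books are \textit{isotopic} if an ambient isotopy carries the binding and the pages of one to those of the other.

An arc in $F$ is \textit{essential} if it does not cut off a disk, and a loop is essential if it cuts off neither a disk nor an annulus. Mark a point on each component of $\partial F$. The vertices of the \textit{marked curve complex} $\mC(F)$ are the essential arcs and loops that miss the marked points, up to isotopy missing the marked points, and disjoint representatives span simplices. Write $d(u,v)$ for the edge path distance. The \textit{displacement} of $\phi$ is $d = \min_v d(v,\phi(v))$. It is undefined when $F$ is a disk, so $\chi \leq 0$ throughout.

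Large distance in a curve complex restricts the low genus Heegaard splittings of a 3-manifold. This was shown by Scharlemann and Tomova~\cite{st} for the Hempel distance and by Bachman and Schleimer~\cite{bs} for surface bundles. For open books, Johnson~\cite[Theorem 1]{johnson} obtained the following result, which we reprove.

\begin{Thm}
\label{mainthm}
Suppose $(L,\pi)$ has Euler characteristic $\chi$ and displacement $d > 8-4\chi$. Then no open book decomposition of $M$ has Euler characteristic greater than $\chi$, and each one with Euler characteristic $\chi$ is isotopic to $(L,\pi)$.
\end{Thm}

A \textit{Heegaard surface} is a closed surface that cuts $M$ into two handlebodies. The open book \textit{induces} the Heegaard surface $\Sigma = F_0 \cup F_{1/2}$, of genus $1-\chi$. Its handlebodies $H^+$ and $H^-$ are the unions of the pages with $0 \leq t \leq \frac12$ and with $\frac12 \leq t \leq 1$. We will deduce Theorem~\ref{mainthm} from two statements about $\Sigma$.

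\begin{Thm}
\label{surfacethm}
Suppose $g \geq 1$ and $d > 4g+4$. If $S \subset M$ is a Heegaard surface of genus at most $g$ then its genus is at least $1-\chi$, and in the case of equality $S$ is isotopic to $\Sigma$.
\end{Thm}

\begin{Thm}
\label{bindingthm}
If $d > 6$ then every open book that induces $\Sigma$ is isotopic to $(L,\pi)$.
\end{Thm}

Johnson's proof uses axiomatic thin position and normal forms for surfaces of topological index one and two. Along the way he obtains results on higher genus splittings and on the mapping class group of $\Sigma$, which we neither use nor reprove. For knots with pages of genus at least two, Cengiz~\cite{cengiz} proved the uniqueness of the Heegaard surface more directly, with the better constant $2g+2$. He isotopes the knot into the surface, then argues in cases according to whether the splitting is strongly irreducible and whether the knot is primitive.

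The proof below needs no index theory, no normal forms and none of these cases. We use thin position only until each level of a sweep-out meets $L$ in at most two points. We count parallel classes of level curves instead of saddles, so a level surface never has to be simplified. Finally, Theorem~\ref{bindingthm} replaces the analysis of index-two surfaces by an argument about curves in $\Sigma$.

Several ingredients are borrowed. Upper and lower disks come from Gabai~\cite{gabai}, and Cengiz also applies thin position to the binding. Averaging over the points where a surface meets $L$ comes from~\cite[Section 7]{johnson}, and our two exceptional configurations correspond to the flipped squares and one-bridge annuli of that paper. Section~\ref{spinesect} adapts the spanning and splitting alternative of~\cite{stabs}, which builds on~\cite{rs} and also works with isotopy classes of level curves. Lemma~\ref{disklem} is a variant of a lemma of Masur and Schleimer~\cite[Section 12]{ms}. The product disks in Lemma~\ref{bindinglem} were used by Johnson and Rubinstein~\cite{jr} to study the Hempel distance of $\Sigma$.

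Section~\ref{distsect} bounds $d$ in terms of the intersections of a surface with the pages. This bound is applied to a sweep-out in Sections~\ref{thinsect} and~\ref{spinesect}. Section~\ref{disksect} recovers the binding, and Section~\ref{proofsect} assembles the three theorems.

\section{Distance}
\label{distsect}

Let $q : F \times \R \to M$ be a map that identifies each $F \times \{t\}$ with $F_t$, is independent of $t$ on $\partial F$, and satisfies $q(x,t+1) = q(\phi(x),t)$. Over $M \setminus L$ it is a covering map. For $t \in \R$, an essential arc or loop $\ell \subset F_t$ pulls back to a vertex $[\ell]_t$ of $\mC(F)$. Since $[\ell]_t = \phi([\ell]_{t+1})$, we have
\begin{equation}
\label{dispeq}
d \leq d([\ell]_t,[\ell]_{t+1}).
\end{equation}
Sliding the marked points does not change $d$, so we always take them to miss the surfaces under discussion. Recall that essential loops that are homotopic, or essential arcs that are homotopic relative to their endpoints, define the same vertex~\cite{epstein}.

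We begin with the standard surgery estimate (compare~\cite{hatcher}).

\begin{Lem}
\label{surgerylem}
If $u$ and $v$ are essential arcs or loops in $F$ that cross in $i$ points, then $d(u,v) \leq i+2$. If one of them is an arc then $d(u,v) \leq i+1$.
\end{Lem}

\begin{proof}
Let $\delta$ be an arc from $\partial F$ to $u$ whose interior misses $u$. The frontier of a regular neighborhood of $u \cup \delta$ consists of a copy of $u$ and one or two arcs that run along $\delta$. One of these arcs, say $u'$, is essential, because otherwise $u$ could be homotoped into $\partial F$. It is disjoint from $u$.

If $v$ is an arc and $i>0$, take $\delta$ to be an initial segment of $v$. Then $u'$ crosses $v$ fewer than $i$ times, and we conclude by induction. If both are loops then, exchanging them if necessary, we can choose $\delta$ to miss $v$. The arc $u'$ then crosses $v$ in $i$ points, and the first case applies.
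\end{proof}

Let $S$ be a two-sided surface in $M$. By its \textit{critical points} we mean those of $\pi|_{S \setminus L}$. Call $S$ \textit{Morse} if these are nondegenerate and have distinct values. Call it \textit{almost Morse} if it is Morse, or fails to be so only because of one birth-death point or one pair of critical points with the same value.

Now suppose $S$ is almost Morse and transverse to $L$. A page transverse to $S$ is \textit{regular}, and the components of its intersection with $S$ are \textit{leaves}. A leaf is \textit{essential} if it is essential in its page. Distinct leaves are disjoint away from $L$, and each point of $S \cap L$ is an endpoint of exactly one leaf in each regular page.

\begin{Lem}
\label{steplem}
Let $\ell \subset F_t$ and $\ell' \subset F_{t'}$ be essential leaves with at most one critical value between $t$ and $t'$. Then $d([\ell]_t,[\ell']_{t'}) \leq 1$, unless this value is shared by two saddles. In that case the distance is at most $6$, and at most $5$ if one of the leaves is an arc.
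\end{Lem}

\begin{proof}
Only saddles change the isotopy classes of the essential leaves. Let $G$ be the intersection of $S$ with a page containing a saddle. It is a graph with a transverse orientation, and the earlier and later leaves are obtained by smoothing each saddle of $G$ toward opposite sides. With one saddle, the two systems of leaves are push-offs of $G$ to opposite sides, so they are disjoint. With two saddles, the systems may have to exchange sides along the edges that join one saddle to the other. There are at most four such edges, so there are at most four crossings, and Lemma~\ref{surgerylem} applies.
\end{proof}

For the rest of this section $S$ is closed and connected. Two leaves are \textit{parallel} if they are isotopic in $S$ relative to $S \cap L$. Distinct parallel leaves cobound an annulus or a bigon whose interior misses $L$.

\begin{Lem}
\label{countlem}
Suppose $S$ has genus $h$ and meets $L$ in $w$ points. If $S$ has $k \geq 2$ pairwise non-parallel essential leaves then $k \leq 4h-4+2w$. The inequality is strict if one of these leaves is a loop.
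\end{Lem}

\begin{proof}
Cut $S \setminus L$ along the $k$ leaves. If a piece $Q$ has $a$ sides that are arcs and $b$ sides that are loops, put $e(Q) = a/2 - \chi(Q)$. Then $\sum e(Q) = 2h-2+w$ and $\sum (a+b) = 2k$. It therefore suffices to show that $e(Q) \geq (a+b)/4$, strictly when $b>0$.

An arc leaf joins points of $S \cap L$ of opposite sign, so $a$ is even. No piece is a bigon or an annulus between two loops, as the leaves are not parallel and $k \geq 2$. No essential loop leaf bounds a disk in $S \setminus L$, because pages are $\pi_1$-injective in $M \setminus L$. Nor does one bound a once-punctured disk, because the leaf from the puncture in the same page would have nowhere to end.

Thus if $Q$ is a disk then $b=0$ and $a \geq 4$, so $e(Q) = a/2-1 \geq a/4$. Otherwise, either $a=0$ and $-\chi(Q) \geq \max\{1,b-2\}$, or $a \geq 2$ and $-\chi(Q) \geq \max\{0,b-1\}$. Both give $e(Q) > (a+b)/4$.
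\end{proof}

\begin{Lem}
\label{distlem}
Let $\mL$ be a set of essential leaves that includes a leaf from every regular page and falls into $k$ parallel classes. Then $d \leq k+5$. If $\mL$ consists of arcs then $d \leq k+4$, and if $S$ is Morse then $d \leq k$.
\end{Lem}

\begin{proof}
We may assume $d>1$. Let $J = 6$, $5$ or $1$ in the three cases. Consider increasing sequences $(t_i)_{i \in \Z}$ with leaves $\ell_i \subset F_{t_i}$ from $\mL$, such that for some period $n$:
\begin{itemize}
\item $t_{i+n} = t_i+1$ and $\ell_{i+n} = \ell_i$;
\item the vertices $v_i = [\ell_i]_{t_i}$ satisfy $d(v_i,v_{i+1}) \leq 1$, except that once in each period this distance may be as large as $J$.
\end{itemize}
Lemma~\ref{steplem} provides such a sequence. Choose one with $n$ minimal. By~\eqref{dispeq} we have $d \leq n-1+J$, so it is enough to show that $n \leq k$.

If $n>k$ then $\ell_i$ is parallel to $\ell_j$ for some $i<j<i+n$. Lift the annulus or bigon between them to $F \times \R$, starting from $\ell_i$ at height $t_i$. The lift ends at $\ell_j$ at height $t_j+r$ for some integer $r$, and projecting it to $F$ shows that $v_i = v_{j+rn}$. If $r$ is $0$ or $-1$, we can cut the stretch between these equal vertices out of every period, contrary to the choice of $n$.

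For any other $r$, the height $t_i+1$ or $t_i-1$ separates the two ends of the lift. At that height the lift contains a leaf representing $v_i$. This leaf lies in the same page as $\ell_i$, so it is disjoint from or equal to $\ell_i$. Hence $d(v_i,v_{i \pm n}) \leq 1$, contradicting $d>1$.
\end{proof}

\section{Thin position}
\label{thinsect}

In this section and the next, $g \geq 1$, $d > 4g+4$, and $S$ is a Heegaard surface of genus at most $g$. A \textit{sweep-out} is a smooth map $f : M \to [-1,1]$ for which $f^{-1}(\pm 1)$ are graphs and the other \textit{levels} $S_s = f^{-1}(s)$ are isotopic to $S$ and form a product $S \times (-1,1)$. We require that $L$ miss the two graphs and that $f|_L$ be a Morse function with distinct critical values.

The number $|S_s \cap L|$ is constant on each interval between consecutive critical values of $f|_L$. Let $W$ be its maximum and let $N$ be the number of intervals on which $W$ is attained. Fix a sweep-out that minimizes $(W,N)$ lexicographically. A small isotopy, which does not change $f|_L$, arranges the following.
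\begin{enumerate}
\item[(a)] The graphs $f^{-1}(\pm 1)$ meet $F_0$ in finitely many points.
\item[(b)] Near each critical point of $f|_L$ there are coordinates in which $L$ is the $x$-axis, the pages are the half-planes that it bounds, and $f = c \pm (x^2+y^2+z)$ for a constant $c$.
\item[(c)] Every level is almost Morse, the levels tangent to $L$ are Morse, and the Morse levels are dense.
\end{enumerate}
Condition (c) is Cerf's description~\cite{cerf} of a generic one-parameter family of functions: every member is almost Morse and the members that are not Morse are isolated.

\begin{Lem}
\label{thinlem}
$W \leq 2$.
\end{Lem}

\begin{proof}
Suppose $W \geq 4$, and let $I$ be one of the $N$ open intervals. For $s \in I$, consider a disk $D$ cut off from a regular page by an arc leaf of $S_s$. Call $D$ an \textit{upper disk} if the interior of the arc $D \cap L$ lies above $S_s$, and a \textit{lower disk} if it lies below. The interior of $D$ is allowed to meet $S_s$. By passing to an outermost arc, we see that an inessential leaf ending on a component $K$ of $L$ yields an upper or lower disk along $K$.

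The interval $I$ begins at a minimum of $f|_L$ and ends at a maximum. So the levels near its bottom have lower disks and those near its top have upper disks. Each of these is an open condition on $s$. As $I$ is connected, either some level has no disks of either kind, or an open set of levels has both kinds.

By Lemma~\ref{countlem}, the parallel classes of essential arc leaves in any of these levels have at most $8g-8+4W$ endpoints in total.

\textit{Case 1: $S_s$ has no upper or lower disks.} Then all its arc leaves are essential. Some point of $S_s \cap L$ is an endpoint of at most
\[ \frac{8g-8+4W}{W} \leq 2g+2 \]
classes. Lemma~\ref{distlem}, applied to the leaves ending at this point, gives $d \leq 2g+6 \leq 4g+4$. This is a contradiction.

\textit{Case 2: $S_s$ has an upper disk $D^+$ and a lower disk $D^-$.} We may take $S_s$ to be Morse. We claim that the arcs $\beta^\pm = D^\pm \cap L$ have both endpoints in common. Suppose not. After moving one disk to a nearby page, the disks meet at most in a common endpoint of $\beta^+$ and $\beta^-$. Push $L$ across both disks, replacing $\beta^\pm$ by leaves $\alpha^\pm \subset S_s$. If the leaves are disjoint, perturb $\alpha^+$ to a maximum just below $S_s$ and $\alpha^-$ to a minimum just above. If they share an endpoint, tilt their union so that it is monotone. Every level in $I$ now meets $L$ in fewer than $W$ points, and outside $f^{-1}(I)$ we have only deleted parts of $L$. Thus $(W,N)$ has decreased, which proves the claim.

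So $K = \beta^+ \cup \beta^-$ is a component of $L$ that meets $S_s$ in two points. The claim also applies to any other upper disk together with $D^-$, and to any other lower disk together with $D^+$. Hence all upper and lower disks lie along $K$, and every leaf ending at one of the other $W-2$ points is essential. One of these points is an endpoint of at most
\[ \frac{8g-8+4W}{W-2} = 4 + \frac{8g}{W-2} \leq 4g+4 \]
classes. Since $S_s$ is Morse, Lemma~\ref{distlem} gives $d \leq 4g+4$, again a contradiction.
\end{proof}

\section{Spines}
\label{spinesect}

A \textit{spine} of a page is a graph in its interior of which the page is a regular neighborhood. Disjoint inessential arcs and loops lie in the union of a boundary collar and some disjoint disks. Hence a regular page with no essential leaves has a spine that misses the surface.

\begin{Lem}
\label{spinelem}
Some level of $f$ has a spine of a page above it and a spine of a page below it.
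\end{Lem}

\begin{proof}
Having a spine above and having a spine below are open conditions on $s$. By (a), some spine of $F_0$ misses $f^{-1}(\pm 1)$, so the first condition holds near $s=-1$ and the second near $s=1$. If the lemma fails then some level $S_s$ satisfies neither. That is, it meets every spine of every page.

Suppose first that $S_s$ is transverse to $L$. Then every regular page contains an essential leaf. By Lemmas~\ref{countlem} and~\ref{thinlem}, the essential leaves fall into at most $4g$ parallel classes, and into at most $4g-1$ if one of them is a loop. In either case Lemma~\ref{distlem} gives $d \leq 4g+4$, a contradiction.

Suppose instead that $S_s$ is tangent to $L$, say at a minimum $p$ of $f|_L$. We will show that for small $\epsilon>0$ every regular page contains an essential leaf of $S_{s+\epsilon}$, so that the same count applies to this level. In the coordinates of (b), a tangency with a page away from $L$ requires $x = 2y^2+z = 0$, and hence $f<s$. Thus the critical points of $S_{s+\epsilon}$ are just small perturbations of those of the Morse level $S_s$. We can therefore fix finitely many pages, transverse to $S_s$ everywhere including $p$, such that for all small $\epsilon$ one of them lies in each interval of regular values for $S_{s+\epsilon}$.

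In the interior of each of these pages, the part below $S_{s+\epsilon}$ can be pushed below $S_s$, except possibly for a small disk component at $p$. So a spine missing $S_{s+\epsilon}$, on either side, would give a spine missing $S_s$. Consequently these pages contain essential leaves of $S_{s+\epsilon}$, and then so do all regular pages.
\end{proof}

\section{Disks and bindings}
\label{disksect}

When $\chi<0$, we give $\Sigma$ a hyperbolic metric in which $L$ is geodesic. A closed geodesic that crosses $L$ is cut by it into essential arcs, lying alternately in $F_0$ and $F_{1/2}$.

\begin{Lem}
\label{disklem}
Suppose $\chi<0$ and $D \subset H^+$ is a properly embedded disk with geodesic boundary. Then $\partial D$ contains arcs $\alpha \subset F_0$ and $\beta \subset F_{1/2}$ with $d([\alpha]_0,[\beta]_{1/2}) \leq 1$. The same holds in $H^-$, with $[\alpha]_1$ in place of $[\alpha]_0$.
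\end{Lem}

\begin{proof}
The pages are $\pi_1$-injective in $H^+$, so $\partial D$ crosses $L$. Regard $D$ as a polygon with corners $\partial D \cap L$, and make it transverse to $\Sigma$ and Morse in its interior. The arc leaves of $D$ are chords that join corners and do not cross.

There is a corner $x$ at which every leaf is parallel to a side of the polygon. Indeed, if some leaves are diagonals, choose one that cuts off as few corners as possible and let $x$ be one of those corners. Let $\alpha \subset F_0$ and $\beta \subset F_{1/2}$ be the sides at $x$. For each regular $t \in (0,\frac12)$, the leaf in $F_t$ ending at $x$ represents $[\alpha]_0$ or $[\beta]_{1/2}$. It represents the first for $t$ near $0$ and the second for $t$ near $\frac12$. If these vertices differ then the leaf changes from one to the other at a single critical point, and Lemma~\ref{steplem} applies. The proof for $H^-$ is the same.
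\end{proof}

\begin{Lem}
\label{bindinglem}
If $d>6$ and $(L',\pi')$ induces $\Sigma$, then $L'$ is isotopic to $L$ in $\Sigma$.
\end{Lem}

\begin{proof}
First suppose $\chi<0$. Isotope $L'$ to be geodesic, and let $P$ be either of the two pages of $\pi'$ in $\Sigma$. Consider a closed geodesic $c \subset P$ that can be isotoped in $P$ off an essential arc $a \subset P$. We claim that $c$ does not cross $L$.

Sweeping $a$ through the pages of $\pi'$ in the two directions gives essential disks $D^\pm \subset H^\pm$ whose boundaries meet $P$ only in $a$. When these boundaries are made geodesic, neither crosses $c$. If $c$ crosses $L$, it contains essential arcs $\gamma \subset F_0$ and $\gamma' \subset F_{1/2}$. Each is disjoint from or equal to the arcs of $\partial D^\pm$ in its page, so Lemma~\ref{disklem} gives
\[ d([\gamma]_0,[\gamma']_{1/2}) \leq 3 \quad \text{and} \quad d([\gamma']_{1/2},[\gamma]_1) \leq 3. \]
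By~\eqref{dispeq} we get $d \leq 6$. This proves the claim.

Every essential loop in $P$ misses an essential arc, by the construction in Lemma~\ref{surgerylem}. If $P$ is not a pair of pants then these loops fill $P$, so $L$ misses the interior of $P$. If $P$ is a pair of pants then each boundary component misses an arc joining the other two, so $L$ does not cross $\partial P$. As a pair of pants has no simple closed geodesic in its interior, $L$ again misses the interior of $P$. This holds for both pages, so $L \subset L'$. But $L$ separates $\Sigma$ and no proper sublink of $L'$ does, so $L = L'$.

Now suppose $\chi=0$. Then $\Sigma$ is a torus and $\phi$ is the $n$th power of a Dehn twist. Lemma~\ref{surgerylem} gives $d \leq |n|+1$, so $|n| \geq 6$. Each binding is a pair of parallel loops, and each loop meets a meridian of either handlebody once. With suitable signs, the meridians are $\mu$ and $\mu+n\lambda$, where $\lambda$ is the class of a component of $L$. A component of $L'$ then has class $\lambda+k\mu$ with $|kn-1|=1$, which forces $k=0$.
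\end{proof}

\section{The main theorems}
\label{proofsect}

We use two facts from Waldhausen~\cite[Corollary 3.2 and Lemma 3.5]{wald}. Let $R$ be a compact, connected, orientable surface other than a sphere.
\begin{enumerate}
\item[(W1)] If $R$ is closed, every closed, connected, incompressible surface of positive genus in $R \times \R$ is isotopic to $R \times \{0\}$.
\item[(W2)] A homeomorphism of $R \times [0,1]$ that is the identity on $(R \times \{0\}) \cup (\partial R \times [0,1])$ is isotopic, relative to the boundary, to one that preserves levels.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{surfacethm}]
By Lemma~\ref{spinelem}, we may assume that $S$ separates two spines $\Gamma^+$ and $\Gamma^-$ of pages. Moving one of them slightly puts them in different pages. After an isotopy of $M$ that permutes the pages, these are $F_{1/4}$ and $F_{3/4}$. The handlebodies $H^\pm$ are then regular neighborhoods of $\Gamma^\pm$, so
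\[ M \setminus (\Gamma^+ \cup \Gamma^-) \cong \Sigma \times \R, \]
and $S$ separates the two ends of this product.

Compress $S$ in the product as far as possible. The result is still homologically non-trivial, so it has a component that is not a sphere. By (W1), this component is isotopic to $\Sigma$. Compressing a connected surface leaves only components of smaller genus. Hence the genus of $S$ is at least $1-\chi$, and in the case of equality no compression took place and $S$ is isotopic to $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bindingthm}]
Let $(L',\pi')$ induce $\Sigma$. By Lemma~\ref{bindinglem} we may assume that $L'=L$, so the two open books share the pages $F_0$ and $F_{1/2}$. By uniqueness of tubular neighborhoods, we may also assume that their pages agree in a neighborhood of $L$. Outside this neighborhood, they give two product structures $F \times [0,1]$ on each side of $\Sigma$, which we can take to agree on $(F \times \{0\}) \cup (\partial F \times [0,1])$. By (W2), an isotopy relative to the boundary matches up their levels.
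\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Put $g = 1-\chi \geq 1$, so that $d > 8-4\chi = 4g+4$. An open book with Euler characteristic $\chi' \geq \chi$ induces a Heegaard surface of genus $1-\chi' \leq g$. By Theorem~\ref{surfacethm}, $\chi'=\chi$ and this surface is isotopic to $\Sigma$. Since $d>8$, Theorem~\ref{bindingthm} shows that the open book is isotopic to $(L,\pi)$.
\end{proof}

\end{document}
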